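\documentclass[11pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Hurwitz stabilizers and hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group acts on the reduced reflection factorizations of any element of a Coxeter group. When the Coxeter group is word hyperbolic, we show that every stabilizer has a classifying space with finitely many cells in each dimension. We deduce that the subgroup of the pure braid group generated by the standard generators attached to the edges of a graph is finitely presented exactly when the graph has no induced $4$-cycle, and that it is then of type $F_\infty$.
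\end{abstract}

\maketitle

\section{Introduction}

Let $M=(m_{ij})$ be a Coxeter matrix of rank $n$, and let $W$ be its Coxeter group, with ordered generators $s_1,\dots,s_n$. Two subgroups of the braid group $B_n$ are attached to $M$. One is the stabilizer $H_M$ of $(s_1,\dots,s_n)$ under the Hurwitz action. The other is the subgroup $E_M\subset H_M$ generated by the powers $a_{ij}^{m_{ij}}$, $m_{ij}<\infty$, of the band generators. Kluitmann conjectured that $E_M=H_M$ and proved it when all $m_{ij}\ge 3$, and D\"orner proved it in types $ADE$, where this group is the fundamental group of the complement of the bifurcation set of a simple singularity. (See \cite{Lo} for an account.)

In \cite{Lo}, L\"onne posed the problem of finding presentations of the groups $E_M$. Following the strategy of Crisp and Paris \cite{CP}, he showed that $E_M$ is a right-angled Artin group when all $m_{ij}\ge3$. At the other extreme, if $W$ is finite then $H_M$ has finite index in $B_n$. In between, when $W$ is infinite and some generators commute, it is not clear that a finite presentation exists at all. The question is already interesting when $m_{ij}\in\{2,\infty\}$. Then $M$ is given by the graph $\Gamma$ of commuting pairs, and $E_M$ is the subgroup
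\[ T_\Gamma=\langle A_{ij}\ :\ ij \text{ is an edge of }\Gamma\rangle \]
of the pure braid group $P_n$, where $A_{ij}=a_{ij}^2$. Subgroups of this kind have been studied in \cite{Hum,PH}.

This paper shows that negative curvature of $W$ forces strong finiteness properties on the stabilizer. Recall that a group is of {\em type $F_\infty$} if it has a classifying space with finitely many cells in each dimension. Such a group is finitely presented, and all its homology groups are finitely generated.

\begin{thm}\label{thm-in}
If $W$ is word hyperbolic, then $H_M$ is of type $F_\infty$.
\end{thm}

The same holds for every reduced reflection factorization of every element of $W$ (Theorem \ref{thm-main}). For the groups $T_\Gamma$ we obtain a complete answer.

\begin{thm}\label{thm-graph}
For a graph $\Gamma$ on $\{1,\dots,n\}$, the following are equivalent.
\begin{enumerate}
\item $T_\Gamma$ is of type $F_\infty$.
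\item $T_\Gamma$ is finitely presented.
\item $H_2(T_\Gamma;\mathbb Q)$ is finite dimensional.
\item $\Gamma$ has no induced $4$-cycle.
\end{enumerate}
\end{thm}

In particular, the answer does not depend on the numbering of the vertices. Our results do not solve L\"onne's problem in full: the method gives no explicit relations, and apart from the right-angled case it says nothing about non-hyperbolic $W$. It treats $H_M$, and so applies to $E_M$ wherever Kluitmann's conjecture holds. We verify the instance of the conjecture needed for Theorem \ref{thm-graph}.

Our proof maps a punctured disc into the Davis complex of $W$ by straight triangles. The disc then has bounded area, so it contains a short essential loop. This way of bounding area, and of interpolating between such surfaces, comes from the theory of hyperbolic $3$-manifolds \cite{Bo,Ca}. We let the maps vary over the spine of the arc complex, in the sense of Harer \cite{Har}, and use Hatcher's surgery flow \cite{Hat} to choose the short loops continuously. This makes an induction on $n$ possible.

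In Section \ref{stab} we define Hurwitz stabilizers, state the main theorem and give examples, treating the $4$-cycle in detail. Section \ref{proof} contains the proofs. The central step is Proposition \ref{pro-map}, which maps a contractible complex into the complex of short arcs, and Lemma \ref{lem-ra} supplies the passage to $T_\Gamma$.

\section{Hurwitz stabilizers and the main theorem}\label{stab}

Let $W$ be a Coxeter group of finite rank. A tuple $\mathbf t=(t_1,\dots,t_n)$ of reflections is {\em reduced} if $t_1\cdots t_n$ is not a product of fewer than $n$ reflections. We then call $\mathbf t$ a {\em reduced factorization} of this product. Consecutive entries of a reduced tuple form a reduced tuple.

\medskip

Let $D$ be a closed disc with $n$ interior punctures $p_1,\dots,p_n$ and a base point $*\in\partial D$. Put $F=\pi_1(D,*)$, and let $\partial\in F$ be the boundary loop. A {\em tail} is a simple path from $*$ to a puncture. Its {\em loop} follows the tail, turns once around the puncture and comes back. A {\em basis} is a system of $n$ tails that are disjoint except at $*$, ordered so that the product of their loops is $\partial$. Fix a basis $\alpha_1,\dots,\alpha_n$, where $\alpha_i$ ends at $p_i$. Its loops $x_1,\dots,x_n$ freely generate $F$.

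The braid group $B_n$ is the mapping class group of $D$ relative to $\partial D$. It acts on $F$, and it acts simply transitively on the isotopy classes of bases. The band generator $a_{ij}$ is the half twist along the path $\alpha_i\cup\alpha_j$, pushed off $*$.

\begin{definition}
Given $\mathbf t$, define $\rho:F\to W$ by $\rho(x_i)=t_i$. The {\em label} of a tail is the image of its loop under $\rho$. The tuples of labels of all bases form the {\em Hurwitz orbit} of $\mathbf t$. The {\em Hurwitz stabilizer} of $\mathbf t$ is
\[ H(\mathbf t)=\{\beta\in B_n\ :\ \rho\circ\beta=\rho\}. \]
\end{definition}

Thus $H_M=H(s_1,\dots,s_n)$, and this tuple is reduced \cite{BDSW}. We will use the following known facts.

\begin{enumerate}
\item[(a)] If $w$ lies in a parabolic subgroup, then so does every entry of every reduced factorization of $w$ \cite[Theorem 1.4]{BDSW}.

\item[(b)] The reduced factorizations of an element $w$ form finitely many Hurwitz orbits. Indeed, by \cite[Proposition 2.2]{BDSW}, every orbit contains a tuple for which the Coxeter lengths of the products $t_1\cdots t_k$ increase with $k$. There are finitely many such tuples with product $w$.

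\item[(c)] If $W$ is right-angled, the reduced factorizations of a Coxeter element form one Hurwitz orbit. Two of them with the same first entry are related by Hurwitz moves on the remaining entries. This follows from their identification with complete exceptional sequences of quiver representations \cite{IS}, together with the transitivity of the braid group on complete exceptional sequences \cite{CB}, applied in a perpendicular category. See also \cite{HK}.

\item[(d)] By Moussong's theorem \cite[Section 12.6]{Da}, a word hyperbolic Coxeter group acts properly and cocompactly by isometries on a proper $\mathrm{CAT}(-1)$ space $\Sigma$. A right-angled Coxeter group is word hyperbolic if and only if its graph of commuting pairs has no induced $4$-cycle.
\end{enumerate}

We can now state the main theorem.

\begin{thm}\label{thm-main}
Let $W$ be a word hyperbolic Coxeter group, and let $\mathbf t$ be a reduced tuple of reflections in $W$. Then $H(\mathbf t)$ is of type $F_\infty$.
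\end{thm}

The proof occupies the next section. We first look at some examples.

\begin{example}\label{exm-1}\hfill

(1) Let $n=2$, and let $m$ be the order of $t_1t_2$. Then $H(\mathbf t)$ is generated by $a_{12}^m$ if $m<\infty$, and is trivial otherwise.

(2) Suppose that $t_1\cdots t_n$ has finite order. Then it lies in a finite parabolic subgroup, so the Hurwitz orbit of $\mathbf t$ is finite by (a). Hence $H(\mathbf t)$ has finite index in $B_n$ and is of type $F_\infty$.

(3) By Theorem \ref{thm-graph}, the group $\langle A_{12},A_{23},\dots,A_{n-1,n},A_{1n}\rangle$ is of type $F_\infty$ for $n=3$ and for $n\ge5$, but it is not finitely presented for $n=4$.
\end{example}

\begin{example}\label{exm-square}
Let $\Gamma$ be a $4$-cycle with any numbering of its vertices, and let $M$ be the corresponding right-angled matrix. Then $W=D_\infty\times D_\infty$, with one factor for each of the two non-edges. The generators are pairwise non-conjugate, so $H_M\subset P_4$. A pure braid fixes $\rho$ if and only if it fixes the projections of $\rho$ to both factors. By Example \ref{exm-1} (1), $H_M$ is therefore the kernel of the surjection $P_4\to\mathbb Z^2$ given by the linking numbers of the two non-edges.

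The generator of the center of $P_4$ maps to $(1,1)$. Writing $G$ for the quotient of $P_4$ by its center, we obtain an exact sequence
\[ 1\longrightarrow H_M\longrightarrow G\longrightarrow\mathbb Z\longrightarrow1. \]
The group $G$ is an extension of a free group of rank $2$ by a free group of rank $3$. It has cohomological dimension $2$ and Euler characteristic $2$. If $H_*(H_M;\mathbb Q)$ were finite dimensional, the Wang sequence would give $\chi(G)=0$, as in \cite{Mi}. Hence $H_1(H_M;\mathbb Q)$ or $H_2(H_M;\mathbb Q)$ is infinite dimensional. In particular, hyperbolicity cannot be dropped from Theorem \ref{thm-main}. For kernels of characters of pure braid groups in general, see \cite{Za}.
\end{example}

\section{Proof}\label{proof}

Until the proof of Theorem \ref{thm-main} is complete, we assume that $W$ is word hyperbolic, that $\mathbf t$ is reduced of length $n\ge2$, and that $c=t_1\cdots t_n$ has infinite order. Put $H=H(\mathbf t)$. Lemma \ref{lem-orbits} describes the action of $H$ on the complex of short arcs. Lemmas \ref{lem-spine} and \ref{lem-length} provide a contractible family of metrics on $D$. Each of them has a short arc by Lemma \ref{lem-short}, and Lemma \ref{lem-surgery} lets us join these arcs together in Proposition \ref{pro-map}.

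\medskip

Let $(\Sigma,d)$ be as in (d), and fix $o\in\Sigma$. Since the action is proper and cocompact and $c$ has infinite order, we have
\[ \tau:=\inf_{q\in\Sigma}d(q,cq)>0. \]
For this and other standard facts on $\mathrm{CAT}(-1)$ spaces we refer to \cite{BH}.

An {\em arc} is the isotopy class of an unoriented simple loop at $*$ that encloses some, but not all, of the punctures. We regard it as an element of $F$ up to inversion. The {\em arc complex} $\mathcal A$ has the arcs as vertices. Its simplices are the {\em systems}, i.e., the nonempty sets of arcs that can be drawn disjointly away from $*$. For $R>0$, let $\mathcal A_R$ be the full subcomplex on the arcs $a$ with $d(o,\rho(a)o)\le R$. It is invariant under $H$.

\begin{lem}\label{lem-orbits}
The group $H$ has finitely many orbits of simplices in $\mathcal A_R$. The stabilizer of a simplex fixes it pointwise, and is a finite direct product of Hurwitz stabilizers of reduced tuples of length less than $n$.
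\end{lem}

\begin{proof}
There are finitely many $B_n$-orbits of systems, so it suffices to consider the orbit of one system $A$. Cut $D$ along $A$ into polygons $D_1,\dots,D_r$, where $D_i$ has $n_i$ punctures. By the definition of an arc, $n_i<n$. A braid preserving $A$ preserves the linear order of the ends of its arcs at $*$, so it fixes each arc. Thus the stabilizer of $A$ in $B_n$ is $B_A=B_{n_1}\times\cdots\times B_{n_r}$.

In each $D_i$, choose a corner and draw disjoint tails from it to the punctures of $D_i$. All these tails together form a basis of $D$ in which those of $D_i$ are consecutive. The product of their loops is the boundary loop of $D_i$, which is a fixed word in $\partial$ and the arcs of $A$. Hence, for $\beta\in B_n$, the homomorphism $\rho\circ\beta$ is given by reduced tuples $\mathbf t^1,\dots,\mathbf t^r$ of lengths $n_1,\dots,n_r$. Multiplying $\beta$ on the right by elements of $B_A$ applies arbitrary Hurwitz moves to each $\mathbf t^i$ separately.

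It follows that the $H$-orbit of $\beta A$ is determined by the Hurwitz orbits of $\mathbf t^1,\dots,\mathbf t^r$, and that the stabilizer of $\beta A$ in $H$ is isomorphic to $\prod_i H(\mathbf t^i)$. If $\beta A$ lies in $\mathcal A_R$, then by properness the product of each $\mathbf t^i$ lies in a finite set depending only on $A$ and $R$. Now apply (b).
\end{proof}

A system is {\em filling} if each complementary polygon has at most one puncture. Let $Z$ be the order complex of the poset of filling systems.

\begin{lem}\label{lem-spine}
The complex $Z$ is finite dimensional, locally finite and contractible, and $B_n$ acts on it freely.
\end{lem}

\begin{proof}
A system has at most $2n-2$ arcs, and a polygon with at most one puncture contains finitely many arcs. This gives the first two assertions. For a filling system $A$ the group $B_A$ is trivial, so the action is free.

By \cite{Hat}, the arc complex of a polygon with at least two punctures is contractible. In particular $\mathcal A$ is contractible. The link of a non-filling system is the join of the arc complexes of its complementary polygons, so it is contractible as well. Delete the non-filling systems from the barycentric subdivision of $\mathcal A$, in order of increasing size. Each deleted vertex has contractible link at the time of its deletion, so the homotopy type does not change. What remains is $Z$.
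\end{proof}

We now attach a possibly degenerate metric on $D$ to each point of $Z$. Let $\widetilde D$ be the universal cover of $D$ and $v$ a lift of $*$. A filling system $A$ divides $\widetilde D$ into {\em cells}: the vertices $gv$ $(g\in F)$, the edges, which are the lifts of the arcs of $A$ and of the boundary loop, and the faces. For a cell $e$, the set
\[ \{\rho(g)o\ :\ gv\text{ is a vertex of }e\}\subset\Sigma \]
is finite. This is clear unless $e$ covers a punctured polygon. In that case its vertices form finitely many orbits under the loop of a tail, whose label has order $2$. Let $z(e)\in\Sigma$ be the circumcenter of this set.

Let $\zeta=\sum_{j=0}^k w_jA_j$ be a point of $Z$, where $A_0\subset\cdots\subset A_k$ and all $w_j>0$. Let $A$ be a filling system containing $A_k$. For a cell $e$ of $A$, let $e_j$ be the cell of $A_j$ whose interior contains the interior of $e$. Define $\lambda_\zeta(e)\in\Sigma$ to be the unique minimum point of
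\[ q\longmapsto\sum_{j}w_j\,d(q,z(e_j))^2 .\]
This point depends continuously on the weights, also when some of them tend to zero. We have $\lambda_\zeta(ge)=\rho(g)\lambda_\zeta(e)$ and $\lambda_\zeta(gv)=\rho(g)o$.

Let $\mathcal T_A$ be the barycentric subdivision of the decomposition given by $A$, with the center of a punctured polygon placed at its puncture. It has fewer than $8n$ triangles in $D$. A triangle in $\widetilde D$ corresponds to a flag of cells $(u,e,f)$. Choose points $q_0,q_1,q_2$ in the hyperboloid model of $\mathbb H^2$ with the same mutual distances as $\lambda_\zeta(u),\lambda_\zeta(e),\lambda_\zeta(f)$. Map the triangle to $\mathbb H^2$ by sending the point with barycentric coordinates $(y_0,y_1,y_2)$ to the radial projection of $\sum y_iq_i$, and pull back the hyperbolic metric.

The resulting positive semidefinite metrics agree along common edges and are $F$-invariant. They define a piecewise smooth metric $\mu_{\zeta,A}$ on $D$, which depends continuously on the weights. Each triangle is mapped injectively onto a hyperbolic triangle, or else into a geodesic. Moreover, the value of $\lambda_\zeta$ on a boundary edge is the midpoint of its values at the two ends. Therefore
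\begin{equation}\label{eqn-area}
\operatorname{area}(D)\le8n\pi\quad\text{ and }\quad\operatorname{length}(\partial D)=d(o,co).
\end{equation}
For $g\in F$, let $L_{\zeta,A}(g)$ be the infimum of the lengths of the piecewise linear paths in $\widetilde D$ from $v$ to $gv$. When $A=A_k$, we simply write $\mu_\zeta$ and $L_\zeta$.

\begin{lem}\label{lem-length}
Let $\zeta\in Z$ and $g\in F$.
\begin{enumerate}
\item We have $L_\zeta(g)\ge d(o,\rho(g)o)$. A closed curve freely homotopic to $\partial D$ has $\mu_\zeta$-length at least $\tau$.
\item We have $L_{h\zeta}(h(g))=L_\zeta(g)$ for all $h\in H$.
\item The function $\zeta\mapsto L_\zeta(g)$ is upper semicontinuous on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $\lambda_\zeta$ to the edges of the lifted triangulation by mapping each edge, preserving length, to a geodesic segment in $\Sigma$. This extension is equivariant. By the $\mathrm{CAT}(-1)$ inequality, a path that crosses a triangle is at least as long as the distance between the images of its end points. Adding up, the same holds for every path whose end points lie on edges. This gives the first assertion. For the second, apply it to a lift of the curve that starts on an edge. The images of its end points differ by a conjugate of $c^{\pm1}$.

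(2) The lift of $h$ that fixes $v$ sends $gv$ to $h(g)v$, and $\rho(h(g))=\rho(g)$. So it carries the construction for $\zeta$ to the construction for $h\zeta$.

(3) By local finiteness, we may let $\zeta'$ tend to $\zeta$ within one open simplex. Let $A'$ be the largest system of that simplex, and $A\subset A'$ the largest system occurring in $\zeta$. The $\mu_{\zeta',A'}$-length of a fixed path is continuous in $\zeta'$, so
\[ \limsup L_{\zeta'}(g)\le L_{\zeta,A'}(g). \]
It remains to prove $L_{\zeta,A'}(g)\le L_{\zeta,A}(g)$.

All cells of $A'$ in the interior of a face $f$ of $A$ have the value $\lambda_\zeta(f)$. Consider a triangle $(u,e,f')$ of $\mathcal T_{A'}$ with $f'\subset f$. If $e$ is an edge of $A$, then this triangle has the same metric as the triangle $(u,e,f)$ of $\mathcal T_A$, and every triangle of $\mathcal T_A$ arises exactly once in this way. Otherwise its metric is pulled back from the edge $(u,f)$ of $\mathcal T_A$ by an affine collapse. Thus $\mathcal T_{A'}$ is obtained from $\mathcal T_A$ by opening some edges $(u,f)$ into finite fans of triangles. Such a fan can be crossed with zero length at every interior point of the edge.

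The infimum $L_{\zeta,A}(g)$ may be computed with paths that are transverse to the edges and meet no vertex except at their ends. Such a path can be copied to $\mathcal T_{A'}$ without changing its length.
\end{proof}

\begin{lem}\label{lem-short}
There is a constant $R_0$ such that, for every $\zeta\in Z$, some arc $b$ satisfies $L_\zeta(b)<R_0$.
\end{lem}

\begin{proof}
Put $S=8n\pi+1$, $\ell=d(o,co)+1$ and $r=2S/\tau+1$. Fill in the punctures. By \eqref{eqn-area}, the closed disc has a smooth Riemannian metric $\widehat\mu\ge\mu_\zeta$ with area at most $S$ and boundary length at most $\ell$. Indeed, we can take $\widehat\mu$ close to $\mu_\zeta$ outside an arbitrarily thin neighborhood of the interior edges of the triangulation, and uniformly bounded inside it. We measure lengths with $\widehat\mu$ for the rest of the proof.

If $p_1$ is within distance $r+2$ of $\partial D$, then the loop of a nearly shortest tail to $p_1$ gives an arc of length at most $2(\ell+r+2)+1$.

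Otherwise, choose a smooth function $\psi$ with $|\nabla\psi|\le2$ that differs from the distance to $\partial D$ by less than $1$. Then $\psi<1$ on $\partial D$ and $\psi(p_1)>r+1$. The coarea formula gives
\[ \int_1^{r+1}\operatorname{length}\big(\psi^{-1}(y)\big)\,dy\le2S<r\tau. \]
So there is a regular value $y\in(1,r+1)$ whose level set avoids the punctures and has length less than $\tau$. This level set separates $p_1$ from $\partial D$, so one of its circles, say $C$, encloses $p_1$. By Lemma \ref{lem-length} (1), $C$ does not enclose all the punctures.

The circle $C$ lies within distance $r+2$ of $\partial D$. Follow a nearly shortest simple path from $*$ until it first meets $C$, go around $C$, and return. This gives an arc of length at most $2(\ell+r+2)+\tau+1$. Hence $R_0=2(\ell+r+2)+\tau+2$ works in both cases.
\end{proof}

\begin{lem}\label{lem-surgery}
Let $K$ be a subcomplex of $\mathcal A$ and $b$ an arc. Let $K'$ be the full subcomplex on $b$ and on the arcs $a'$ for which there is a vertex $a$ of $K$ with
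\[ L_\zeta(a')\le L_\zeta(a)+2L_\zeta(b)\qquad\text{for all }\zeta\in Z. \]
Then the inclusion $K\to K'$ is null-homotopic.
\end{lem}

\begin{proof}
We recall Hatcher's contraction of $\mathcal A$ \cite{Hat}. Orient $b$, and put a system in minimal position with respect to $b$. The intersection points are pushed, one after another, along $b$ to its initial point, and loops that become trivial or boundary parallel are discarded. Done with weights, this is a continuous flow that carries $\mathcal A$ into the star of $b$. One then moves linearly to the vertex $b$.

Let $a'$ be a new arc that occurs in the flow of a point of $K$. It consists of a segment of a vertex $a$ of $K$, extended at one or both ends by initial segments of $b$. Thus there are lifts $\tilde a'$ and $\tilde a$ such that each end point of $\tilde a'$ is an end point either of $\tilde a$ or of a lift $\tilde b$ of $b$ that crosses $\tilde a$.

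By minimal position, such lifts $\tilde a$ and $\tilde b$ cross exactly once and have no common end point. Their end points lie on the boundary of the simply connected surface $\widetilde D$. Hence every path joining the end points of $\tilde a$ meets every path joining the end points of $\tilde b$. Choose nearly shortest such paths for $\mu_\zeta$, one for $\tilde a$ and one for each of the at most two lifts $\tilde b$. Their union is connected and contains both end points of $\tilde a'$, which gives the inequality. So the contraction of $K$ takes place in $K'$.
\end{proof}

These lemmas combine into the following proposition.

\begin{prop}\label{pro-map}
For $R=(2\dim Z+1)R_0$, there is an $H$-equivariant continuous map $Z\to\mathcal A_R$.
\end{prop}

\begin{proof}
For an arc $b$, put $U_b=\{\zeta\in Z: L_\zeta(b)<R_0\}$. By Lemmas \ref{lem-length} and \ref{lem-short}, these sets form an open cover of $Z$, and $hU_b=U_{h(b)}$ for $h\in H$. The group $H$ acts freely on $Z$. Lifting a sufficiently fine triangulation of $H\backslash Z$, we obtain an $H$-invariant subdivision of $Z$ in which the closed star of each vertex $\xi$ lies in some $U_{b(\xi)}$. We choose the arcs $b(\xi)$ equivariantly.

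For a simplex $\sigma$ of this subdivision, let $V_\sigma$ be the intersection of the sets $U_{b(\xi)}$ over the vertices $\xi$ of $\sigma$. It contains $\sigma$, so it is nonempty. For $m\ge1$, let $K(\sigma,m)$ be the full subcomplex of $\mathcal A$ on the arcs $a$ such that
\[ L_\zeta(a)\le mR_0\qquad\text{for all }\zeta\in V_\sigma. \]
These subcomplexes depend equivariantly on $\sigma$ and have the following properties.
\begin{enumerate}
\item[(i)] If $\xi$ is a vertex of $\sigma$, then $b(\xi)\in K(\sigma,1)$.
\item[(ii)] If $\sigma'$ is a face of $\sigma$, then $K(\sigma',m)\subset K(\sigma,m)$, because $V_\sigma\subset V_{\sigma'}$.
\item[(iii)] The inclusion $K(\sigma,m)\to K(\sigma,m+2)$ is null-homotopic, by (i) and Lemma \ref{lem-surgery}.
\item[(iv)] We have $K(\sigma,m)\subset\mathcal A_{mR_0}$, by Lemma \ref{lem-length} (1).
\end{enumerate}

We build the map skeleton by skeleton, so that each $k$-simplex $\sigma$ is sent into $K(\sigma,2k+1)$. Send a vertex $\xi$ to $b(\xi)$. For $k\ge1$, the boundary of $\sigma$ is already mapped into $K(\sigma,2k-1)$ by (ii), and the map extends over $\sigma$ as required by (iii). We do this for one simplex in each $H$-orbit and extend equivariantly. By (iv), the image lies in $\mathcal A_R$.
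\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use induction on $n$. For $n\le1$ the group is trivial, and by Example \ref{exm-1} (2) we may assume that $c$ has infinite order. By Lemma \ref{lem-spine}, $H\backslash Z$ is a classifying space for $H$. Take $R$ as in Proposition \ref{pro-map}, and consider the Borel construction
\[ Y=H\backslash(Z\times\mathcal A_R). \]
By Lemma \ref{lem-orbits} and the induction hypothesis, $H$ acts on $\mathcal A_R$ without inversions, with finitely many orbits of simplices, and with stabilizers of type $F_\infty$. Hence $Y$ is homotopy equivalent to a CW complex with finitely many cells in each dimension \cite[Section 6.1]{Ge}.

The graph of the map in Proposition \ref{pro-map} gives a section of the projection $Y\to H\backslash Z$. So $H\backslash Z$ is dominated by a CW complex with finitely many cells in each dimension. By Wall's theorem \cite{Wa}, it is homotopy equivalent to such a complex.
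\end{proof}

Theorem \ref{thm-in} is the special case $\mathbf t=(s_1,\dots,s_n)$. To deduce Theorem \ref{thm-graph}, we need one more lemma.

\begin{lem}\label{lem-ra}
Let $M$ be the right-angled matrix whose graph of commuting pairs is $\Gamma$. Then $H_M=T_\Gamma$.
\end{lem}

\begin{proof}
The braid $A_{ij}$ conjugates $x_i$ and $x_j$ by $(x_ix_j)^{\pm1}$, and each $x_k$ with $i<k<j$ by a commutator of $x_i^{\pm1}$ and $x_j^{\pm1}$. It fixes the other generators. Thus $T_\Gamma\subset H_M$. Also $H_M\subset P_n$, because the $s_i$ are pairwise non-conjugate.

We prove the reverse inclusion by induction on $n$, the case $n=1$ being trivial. Put $s=s_n$, $W'=\langle s_1,\dots,s_{n-1}\rangle$ and $F'=\langle x_1,\dots,x_{n-1}\rangle$. Let $I$ be the set of neighbors of $n$ in $\Gamma$, and $W_I=\langle s_j:j\in I\rangle$. The stabilizer of the tail $\alpha_n$ in $H_M$ is $H'=H(s_1,\dots,s_{n-1})$, which lies in $T_\Gamma$ by induction. So it suffices to show that every tail to $p_n$ with label $s$ lies in the $T_\Gamma$-orbit of $\alpha_n$.

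Let $\kappa$ be a simple path to $p_n$, parallel to $\alpha_n$, that starts at a point of $\partial D$ next to $*$. Cutting along $\kappa$ gives a disc $D'$ with $n-1$ punctures and fundamental group $F'$. For $y\in F'$, let $[y]\in P_n$ be the braid that pushes $p_n$ down $\alpha_n$, around $y$ and back. Then $[x_j]=A_{jn}^{\pm1}$, and $h[y]h^{-1}=[h(y)]$ for $h\in H'$. We claim that
\begin{equation}\label{eqn-push}
[y]\in T_\Gamma\quad\text{whenever $y$ is the loop of a tail in $D'$ with label in $W_I$.}
\end{equation}

Let $t$ be that label, and extend the tail to a basis of $D'$ in which it comes first. Apply the retraction $W'\to W_I$ to the labels of this basis and delete the trivial entries. We get a reduced factorization of the Coxeter element $\prod_{j\in I}s_j$ that begins with $t$. By (c), applied in $W_I$, some tail with label $t$ has its loop $y_0$ in $\langle x_j:j\in I\rangle$. Thus $[y_0]\in T_\Gamma$. By (c), applied in $W'$, there is $h\in H'$ with $h(y_0)=y$. This proves \eqref{eqn-push}.

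Now let $\alpha$ be a tail to $p_n$ with label $s$ that crosses $\kappa$ transversally $k$ times. We use induction on $k$. The path $\kappa$ cuts $\alpha$ into segments $\delta_0,\dots,\delta_k$. Let $J\subset\partial D'$ be the path that runs from $*$ to the foot of $\kappa$ and then along both sides of $\kappa$. Both end points of $\delta_i$ lie on $J$. Joining them to $*$ along $J$, we obtain $g_i\in F'$. The label of $\alpha$ is $wsw^{-1}$, where
\[ w=\rho(g_0)\,s\,\rho(g_1)\,s\cdots s\,\rho(g_k). \]
We have $wsw^{-1}=s$ in $W=W'*_{W_I}(W_I\times\langle s\rangle)$. By the normal form theorem for amalgamated products, $\rho(g_i)\in W_I$ for some $i$, where we can take $i\ge1$ if $k\ge1$.

The segment $\delta_i$ and a subpath of $J$ bound a disc $E\subset D'$. Choose disjoint tails that run along $J$ and then inside $E$ to the punctures of $E$. They are consecutive in a basis of $D'$, and the product of their loops is $g_i^{\pm1}$. By (a), their labels lie in $W_I$.

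Let $N\subset D$ be a thin neighborhood of the image of $E\cup J$. It is a disc whose punctures are $p_n$ and those of $E$, and we may assume that it contains $\alpha_n$. By \eqref{eqn-push}, every braid that pushes $p_n$ along a loop in $N$ lies in $T_\Gamma$. These braids act transitively on the isotopy classes of simple paths in $N$ from a given boundary point to $p_n$.

If $k=0$, then $\alpha\subset N$, so $\alpha$ lies in the $T_\Gamma$-orbit of $\alpha_n$. If $k\ge1$, replace the part of $\kappa$ between the end points of $\delta_i$ by a path parallel to $\delta_i$. We obtain a simple path $\kappa'\subset N$ with the same end points as $\kappa$, and it crosses $\alpha$ fewer than $k$ times. Write $\kappa'=\beta(\kappa)$ with $\beta\in T_\Gamma$. Then $\beta^{-1}(\alpha)$ has label $s$ and crosses $\kappa$ fewer than $k$ times, so the induction hypothesis applies to it.
\end{proof}

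\begin{proof}[Proof of Theorem \ref{thm-graph}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold for every group. The implication (4)$\Rightarrow$(1) follows from (d), Theorem \ref{thm-in} and Lemma \ref{lem-ra}.

Suppose that $\Gamma$ has an induced $4$-cycle $C$. Forgetting the strands outside $C$ sends $A_{ij}$ to the corresponding generator of $P_4$ if $i,j\in C$, and to the identity otherwise. This map is split by the inclusion of a neighborhood of the four tails $\alpha_i$, $i\in C$. Hence $T_C$ is a retract of $T_\Gamma$. The group $T_C$ is finitely generated, so Lemma \ref{lem-ra} and Example \ref{exm-square} show that $H_2(T_C;\mathbb Q)$ is infinite dimensional. Therefore $H_2(T_\Gamma;\mathbb Q)$ is infinite dimensional, which proves (3)$\Rightarrow$(4).
\end{proof}

\end{document}
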